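\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\begin{document}

\title{Spin-controlled tunneling of arbitrary order for a spin-orbit-coupled atom in a Floquet lattice with an impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin-orbit-coupled atom in a shaken lattice can tunnel across an impurity without occupying it. This was known as a second-order, spin-preserving process at two special values of the spin-orbit angle. We extend it to arbitrary order and arbitrary spin rotation, with error bounds on the infinite lattice. For every other value of the angle, and for generic static Zeeman and impurity energies, we prove that a suitable shaking waveform couples any two chosen sites other than the impurity through any chosen spin matrix. The rest of the lattice stays frozen to any prescribed order in the hopping. For harmonic shaking we show that the known spin-independent process is the first member of an infinite family, in which the atom tunnels completely from site $-n$ to site $n$ at order $2n$. The rates are given by determinants, are nonperturbative in the impurity strength, and vanish only at isolated values of it. We also identify static Zeeman fields at which harmonic shaking gives leak-free second-order tunneling when both kinds of hopping coexist.
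\end{abstract}
\maketitle

\section{Introduction}

Raman dressing gives neutral atoms a tunable spin-orbit coupling (SOC) \cite{Lin}, and it has been combined with optical lattices \cite{Hamner}. In a deep lattice each hop then has a spin-conserving part and a spin-flipping part, with weights $\cos\alpha$ and $\sin\alpha$ set by an SOC angle $\alpha$. Shaking the lattice renormalizes the hopping and can switch it off, an effect known as dynamical localization (DL) \cite{Dunlap}.

A defect changes the dynamics at a DL point \cite{Holthaus,Zhang}. Luo \emph{et al.}\ \cite{Luo18} studied an SO-coupled atom near an off-resonant impurity and found that it oscillates between the two neighbors of the impurity, at second order in the hopping and with its spin unchanged. Their analysis uses a three-site truncation and covers $\sin\alpha=0$ and $\cos\alpha=0$. They left the coexistence case open, because the two kinds of hopping collapse at different driving amplitudes. A later paper \cite{Luo21} treated general $\alpha$ in a clean lattice by also modulating the Zeeman field. It found first-order spin-flipping oscillations and second-order spin-conserving hopping. Spin tunneling in a driven triple well is studied in Ref.~\cite{Triple}.

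Beyond second order, the closest work we know is that of Thomas, Haque and Dutta \cite{Thomas}, on a spinless particle at DL with one monitored site. They obtain a pair of decaying mirror modes at every distance from that site. Their treatment is analytical for a square drive to first order in the monitoring rate, and numerical for a harmonic drive. Mirror doublets also occur in the kicked rotor \cite{Hebraud}.

The aim of this paper is to determine what impurity-mediated tunneling can do beyond second order and beyond the two special angles. There are three results.

First, the coexistence case allows full control. With the Zeeman field and the impurity both static, the shaking force alone can produce complete tunneling between any two sites other than the impurity, with any spin rotation (Theorem~\ref{T1}). In particular, both kinds of hopping can be localized simultaneously to any order. The proof adapts the oscillating-control method of geometric control theory \cite{Liu,Agrachev}. Cancellation to arbitrary order is also familiar from dynamically corrected gates \cite{Khodjasteh}.

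Second, harmonic shaking already produces complete tunneling between $-n$ and $n$ for every $n$ (Theorem~\ref{T2}). Our shell-by-shell elimination is related to that of Ref.~\cite{Thomas}. Here it is carried out to all orders in the defect strength and with an error bound, and we prove that the doublets split.

Third, we give the full second-order dynamics in a strong, off-resonant Zeeman field for every $\alpha$ (Theorem~\ref{T3}).

\section{Model system and Floquet propagator}

We use the model of Ref.~\cite{Luo18} on $\ell^2(\mathbb Z)\otimes\mathbb C^2$, with $\hbar=1$:
\begin{equation}\label{H}
H(t)=-v\left(Se^{i\alpha\sigma_y}+\mathrm{h.c.}\right)+f(t)X+H_0,\qquad
H_0=\varepsilon_0P_0+\frac{\Omega}{2}\sigma_z .
\end{equation}
Here $S=\sum_k|k+1\rangle\langle k|$, $X=\sum_kk|k\rangle\langle k|$ and $P_0=|0\rangle\langle0|$. The parameters are the hopping $v>0$, the impurity energy $\varepsilon_0$ and the Zeeman field $\Omega$. The force $f$ has period $T=2\pi/\omega$ and zero mean. We write
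\begin{equation}
\Phi=\int_0^tf(t')\,dt',\qquad \tau=\omega t,\qquad \epsilon=\frac v\omega,\qquad
\mu=\frac{\varepsilon_0}{\omega},\qquad \beta=\frac\Omega\omega .
\end{equation}

Write the propagator as $U(t)=U_0(t)W(t)$, with $U_0=e^{-i(\Phi X+H_0t)}$. The factor $U_0$ changes no site or spin population, and
\begin{equation}\label{W}
i\dot W=-v\sum_a\left[e^{i\Phi+i\nu_at}A_a+\mathrm{h.c.}\right]W .
\end{equation}
The sum runs over nine hopping channels $a=(m,m')$, with $m,m'\in\{0,\pm1\}$:
\begin{gather}
A_{mm'}=S_m\otimes B_{m'},\qquad \nu_{mm'}=m\varepsilon_0+m'\Omega,\nonumber\\
S_+=|0\rangle\langle-1|,\qquad S_-=|1\rangle\langle0|,\qquad S_0=S-S_+-S_-,\label{channels}\\
B_0=\cos\alpha,\qquad B_\pm=\pm\sin\alpha\,\sigma_\pm,\qquad
\sigma_+=\sigma_-^\dagger=|{\uparrow}\rangle\langle{\downarrow}|.\nonumber
\end{gather}

Four cases have a symmetry that holds for every waveform. If $\sin\alpha=0$, then $\sigma_z$ is conserved. If $\cos\alpha=0$, then $(-1)^X\sigma_z$ is conserved. If $\Omega=0$, then $\sigma_y$ is conserved. If $\varepsilon_0=0$, then $U(T)$ commutes with $S$. The first two laws explain why neither second-order process of Ref.~\cite{Luo18} changes the spin.

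Throughout, $c$ and $C$ denote positive constants independent of $v$ and $t\ge0$, and estimates hold for all sufficiently small $\epsilon$. We use Duhamel's bound repeatedly: a function that satisfies a Schr\"odinger equation up to a residual of norm at most $\rho$ stays within $\rho t$ of the exact solution with the same initial value.

\section{Tunneling dynamics with or without spin rotation}

\subsection{Shaped driving}

\begin{theorem}\label{T1}
Let $\sin2\alpha\ne0$, $\Omega\neq0$ and $\varepsilon_0/\Omega\notin\{0,\pm\frac12,\pm1,\pm2\}$. Choose two distinct nonzero sites $j,l$, any $2\times2$ matrix $R$, and any integer $N\ge d$, where $d=|j|+|l|$. There exist a period $T$, a real zero-mean trigonometric polynomial $f$ of that period, and a number $\gamma>0$, all independent of $v$, such that
\begin{gather}
\left\|U(t)-U_0(t)e^{-iH_{\rm eff}t}\right\|\le C\left(\epsilon+\epsilon^{N+1}\omega t\right),\label{bound1}\\
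H_{\rm eff}=\gamma\omega\epsilon^{d}\left(|l\rangle\langle j|\otimes R+\mathrm{h.c.}\right).
\end{gather}
At integer multiples of $T$ the term $C\epsilon$ can be omitted, and $U_0$ is the identity away from site $0$.
\end{theorem}

Take $R$ unitary and $N=2d-1$. An atom prepared at site $j$ in any spin state $\zeta$ then reaches $|l\rangle\otimes R\zeta$, up to a phase, at the multiple of $T$ nearest to $\pi/(2\gamma\omega\epsilon^d)$. The infidelity is $O(\epsilon^{2d})$. During the whole transfer, all other sites together hold a population $O(\epsilon^2)$. The choice $j=-1$, $l=1$, $R=\sigma_x$ gives a third type of second-order tunneling, which reverses the spin.

If $j$ and $l$ lie on opposite sides of the impurity, the order $d$ of this direct coupling is optimal. Indeed $d$ is then their distance, and the Dyson series gives $\langle l|U(T)|j\rangle=O(\epsilon^d)$ for every waveform. The symmetries of Sec.~II also show that the condition $\varepsilon_0\Omega\sin2\alpha\neq0$ is necessary.

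For $R=0$ the proof gives a waveform that does not depend on $\alpha$. It yields $U(T)=U_0(T)+O(\epsilon^{N+1})$ for all $\alpha$ at once. This is simultaneous DL of the two kinds of hopping to any order, with the Zeeman field at a multiphoton resonance.

\subsection{Harmonic driving at arbitrary order}

Now let $f=F\cos\omega t$, where $x=F/\omega$ is a positive zero of $J_0$, and write $J_p=J_p(x)$. Define a function $g$ and real coefficients $c_{j,p}$ by
\begin{equation}
g(\tau)=\sum_{p\ne0}\frac{J_p}{p}e^{ip\tau},\qquad
\frac{g(\tau)^j}{j!}=\sum_pc_{j,p}e^{ip\tau}.
\end{equation}
Let $\mathbb Z_+$ and $\mathbb Z_-$ denote the nonzero even integers and the odd integers. With $D_0^\pm=1$, set
\begin{gather}
M^\pm_{jl}=2\sum_{p\in\mathbb Z_\pm}\frac{\mu p}{p+\mu}\,c_{j,p}c_{l,p},\qquad
D_n^\pm=\det\left(M^\pm_{jl}\right)_{j,l=1}^n,\label{M}\\
E_n^\pm=\frac{D_n^\pm}{D_{n-1}^\pm},\qquad
\kappa_n=\frac{E_n^+-E_n^-}{2},\qquad \Delta_n=\frac{E_n^++E_n^-}{2}.\label{kappa}
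\end{gather}

\begin{theorem}\label{T2}
Let $n\ge1$.

(i) $D_n^\pm$ and $\kappa_n$ are meromorphic in $\mu$ and are not identically zero. For real $\mu$ with $0<|\mu|<1$, $D_n^\pm\neq0$.

(ii) Let $\mu\notin\mathbb Z$ be real, with $D_{n-1}^+D_{n-1}^-\ne0$. For any $\alpha$ and $\Omega$, and any normalized state $\psi$ supported on the sites $\pm n$,
\begin{gather}
\left\|U(t)\psi-e^{-i\Phi X}e^{-iH_nt}\psi\right\|\le
C\left(\epsilon+\epsilon^{2n+1}\omega t+\epsilon|\Omega|t\right),\label{bound2}\\
H_n=\frac\Omega2\sigma_z+\omega\epsilon^{2n}\left[\Delta_n+\kappa_n\left(|n\rangle\langle-n|\otimes e^{2in\alpha\sigma_y}+\mathrm{h.c.}\right)\right].
\end{gather}
The constant depends only on $n$, $x$ and $\mu$. If $\sin\alpha=0$, the term $\epsilon|\Omega|t$ can be omitted.
\end{theorem}

Suppose that $\Omega\sin\alpha=0$. On the time scale $\epsilon^{-2n}/\omega$, an atom released at $-n$ is found at $n$ with probability
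\begin{equation}
\sin^2\left(\kappa_n\omega\epsilon^{2n}t\right)+O(\epsilon),
\end{equation}
while the $2n-1$ sites in between hold a population $O(\epsilon^2)$. By part (i), this transfer takes place for all $\mu$ outside a discrete set. Outside a countable set it takes place for every $n$.

For $\Omega=0$ and $\alpha=\pi/(4n)$, the transfer reverses $\sigma_z$. For $\Omega=O(\omega\epsilon^{2n})$, the two distant sites form an SO-coupled double well with angle $2n\alpha$.

To compare with Ref.~\cite{Luo18}, define the odd function
\begin{equation}
\chi(z)=\sum_p\frac{J_pJ_{-p}}{p+z},
\end{equation}
where terms with a vanishing numerator are omitted. Since $c_{1,p}=J_p/p$ and $\mu/[p(p+\mu)]=1/p-1/(p+\mu)$, we get $\kappa_1=-\chi(\mu)$. This is the spin-independent rate found there.

\subsection{Harmonic driving in a strong Zeeman field}

\begin{theorem}\label{T3}
Let $f=F\cos\omega t$ with $J_0(x)=0$, and suppose that none of $\beta$, $\mu$, $\mu\pm\beta$ is an integer. For every $\alpha$,
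\begin{equation}\label{bound3}
\left\|W(t)-e^{-i\epsilon^2h^{(2)}\omega t}\right\|\le C\left(\epsilon+\epsilon^3\omega t\right).
\end{equation}
The Hermitian operator $h^{(2)}$ conserves $\sigma_z=\sigma=\pm1$. For each $\sigma$ its diagonal elements at the sites $\pm1$ are equal. Its only off-diagonal elements are the following ones and their conjugates:
\begin{align}
\langle1|h^{(2)}|{-1}\rangle&=\Gamma_\sigma\equiv-\cos^2\alpha\,\chi(\mu)+\sin^2\alpha\,\chi(\mu-\sigma\beta),\label{across}\\
\langle k+2|h^{(2)}|k\rangle&=-\sigma\sin^2\alpha\,\chi(\beta),\qquad k\ne-2,-1,0.\label{bulk}
\end{align}
If $x$ is the first zero $x_0$ of $J_0$, then $\chi(\beta)=0$ has infinitely many noninteger roots.
\end{theorem}

At such a root the sites $\pm1$ decouple from the lattice at second order, for every $\alpha$, and the transfer between them is complete whenever $\Gamma_\sigma\neq0$. One root is $\beta\approx4.07$. The bulk hopping (\ref{bulk}) is the process found in Ref.~\cite{Luo21}, where it is suppressed by modulating the Zeeman field. Here a static field suffices.

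The two mechanisms of Ref.~\cite{Luo18} interfere in Eq.~(\ref{across}). When $\chi(\mu)/\chi(\mu-\sigma\beta)$ is positive, setting $\tan^2\alpha$ equal to it blocks the spin $\sigma$.

\section{Analysis of the tunneling processes}

\subsection{Tunneling under shaped driving}

The proof of Theorem~\ref{T1} has two parts. We write the desired coupling as a combination of nested commutators of the channels, and then show that the single function $\Phi$ can generate that combination alone.

Let $\mathcal L_k$ be the complex span of the nested commutators of $k$ operators taken from $\{A_a,A_a^\dagger\}$. It is closed under taking adjoints. Let $b,b'\in\{1,\sigma_+,\sigma_-\}$. Because $\sin2\alpha\ne0$, the space $\mathcal L_1$ contains $|{\pm1}\rangle\langle0|\otimes b$, $S_0\otimes1$ and $S_0^\dagger\otimes1$. Since $\langle0|S_0=\langle0|S_0^\dagger=0$, we have for $k\ge1$
\begin{equation}
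\big[S_0,|k\rangle\langle0|\big]=|k+1\rangle\langle0|,\qquad
\big[S_0^\dagger,|{-k}\rangle\langle0|\big]=|{-k}-1\rangle\langle0|.
\end{equation}
Hence $|k\rangle\langle0|\otimes b\in\mathcal L_{|k|}$ for all $k\ne0$. For $j\neq l$,
\begin{equation}\label{comm}
\big[\,|l\rangle\langle0|\otimes b,\ |0\rangle\langle j|\otimes b'\,\big]=|l\rangle\langle j|\otimes bb' .
\end{equation}
The products $bb'$ span all $2\times2$ matrices. Therefore
\begin{equation}\label{G}
G\equiv|l\rangle\langle j|\otimes R+\mathrm{h.c.}\in\mathcal L_d .
\end{equation}

Next take eighteen noncommuting symbols $e_a,e_a'$, and set all words longer than $N$ to zero. Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_N$ be the finite-dimensional real Lie algebra they generate, graded by word length. Let $\delta_\lambda$ multiply $\mathfrak g_k$ by $\lambda^k$. For a bounded measurable control $w:[0,1]\to\mathbb C^9$, define
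\begin{equation}
\mathcal E(w)=\log\mathcal T\exp\int_0^1\sum_a\left[\mathrm{Re}\,w_a(s)\,e_a+\mathrm{Im}\,w_a(s)\,e_a'\right]ds ,
\end{equation}
where $\mathcal T$ is time ordering. Each order of this logarithm is a real combination of nested commutators \cite{Magnus}, so $\mathcal E(w)=\sum_k\mathcal E_k$ with $\mathcal E_k\in\mathfrak g_k$.

Let a hat denote the substitution $e_a\to i(A_a+A_a^\dagger)$, $e_a'\to A_a^\dagger-A_a$. Put $s=t/T$ in Eq.~(\ref{W}). Its Dyson series converges in norm, and comparing powers of $vT=2\pi\epsilon$ gives
\begin{equation}\label{magnus}
W(T)=\exp\Big[\sum_{k=1}^N(2\pi\epsilon)^k\hat{\mathcal E}_k(w)\Big]+O(\epsilon^{N+1}),\qquad
w_a(s)=e^{i\Phi(Ts)+i\nu_aTs}.
\end{equation}
The following lemma is proved in Appendix A.

\begin{lemma}\label{L1}
Suppose the nine frequencies $\nu_a$ are distinct, and let $Y\in\mathfrak g$. There is $\lambda>0$ with the following property. For every sufficiently large $T$, some real trigonometric polynomial $\varphi$ of period $1$, with $\varphi(0)=0$, satisfies
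\[
\mathcal E\big[(e^{i\varphi(s)+i\nu_aTs})_a\big]=\delta_\lambda Y .
\]
\end{lemma}

The frequencies are distinct by the assumptions on $\Omega$ and $\varepsilon_0/\Omega$. The elements of $\hat{\mathfrak g}_d$ are anti-Hermitian, and $\mathcal L_d=\hat{\mathfrak g}_d+i\hat{\mathfrak g}_d$. By Eq.~(\ref{G}) there is thus a $Y\in\mathfrak g_d$ with $\hat Y=-iG$. For $R=0$ we take $Y=0$, which does not involve $\alpha$.

Apply the lemma with $T$ a large multiple of $4\pi/|\Omega|$, and set $\Phi(t)=\varphi(t/T)$ and $f=\dot\Phi$. Equation (\ref{magnus}) becomes
\begin{equation}
W(T)=e^{-iH_{\rm eff}T}+O(\epsilon^{N+1}),\qquad \gamma=(2\pi\lambda)^d/2\pi .
\end{equation}
The operator $U_0(T)=e^{-i\varepsilon_0TP_0}$ commutes with $H_{\rm eff}$. A telescoping sum of unitaries then gives
\begin{equation}
\left\|U(T)^k-U_0(kT)e^{-iH_{\rm eff}kT}\right\|\le Ck\epsilon^{N+1}.
\end{equation}
Finally, for $0\le t'\le T$ we have $U(kT+t')=U_0(t')W(t')U(T)^k$, and both $W(t')$ and $e^{-iH_{\rm eff}t'}$ equal $1+O(\epsilon)$. This proves Eq.~(\ref{bound1}) and Theorem~\ref{T1}.

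\subsection{Tunneling of order $2n$ under harmonic driving}

We prove Theorem~\ref{T2}(ii) here and part (i) in Appendix B. We begin with $\alpha=\Omega=0$. After the factor $e^{-i\Phi X}$ is removed, the Schr\"odinger equation reads $(K+h)\psi=0$, where
\begin{equation}
K=-i\partial_\tau,\qquad h=-\epsilon\left(e^{ix\sin\tau}S+\mathrm{h.c.}\right)+\mu P_0 .
\end{equation}
Because $J_0=0$, we have $Kg=e^{ix\sin\tau}$. The periodic unitary $Q=\exp[\epsilon(gS-g^*S^\dagger)]$, which is the clean-lattice solution of Ref.~\cite{Dunlap}, therefore removes the hopping exactly:
\begin{equation}
Q^\dagger(K+h)Q=K+\mu|\phi\rangle\langle\phi|,\qquad |\phi(\tau)\rangle=Q^\dagger|0\rangle .
\end{equation}
Put $q_j=\epsilon^{-|j|}\langle\phi|j\rangle$. Expanding $Q$ and using $-g^*(\tau)=g(\tau+\pi)$, we find for $j\ge0$
\begin{equation}\label{q}
q_{-j}=\frac{g(\tau)^j}{j!}+O(\epsilon),\qquad q_j=\frac{g(\tau+\pi)^j}{j!}+O(\epsilon).
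\end{equation}
The part of $\phi$ on the sites $|j|>n$ has norm $O(\epsilon^{n+1})$.

We now sum the impurity scattering to all orders in the space of periodic functions, as in the Dyson-equation approach of Ref.~\cite{Holthaus}, but we keep all Fourier components. Let $\mathcal K$ multiply the $p$th Fourier component by $1/p$ and annihilate the component $p=0$. By the Cauchy--Schwarz inequality it is bounded from $L^2$ to $L^\infty$. On scalar periodic functions define
\begin{equation}
\mathcal G_\epsilon r=\langle\phi|\mathcal K(\phi r)\rangle,\qquad
\mathcal R_\epsilon=\mu(1+\mu\mathcal G_\epsilon)^{-1}.
\end{equation}
In the operator norm on $L^2$, $\mathcal G_\epsilon=\mathcal K+O(\epsilon)$. Since $\mu\notin\mathbb Z$, the inverse exists for small $\epsilon$, and $\mathcal R_\epsilon=\mathcal R_0+O(\epsilon)$. The operator $\mathcal R_0$ multiplies the component $p\neq0$ by $\mu p/(p+\mu)$ and the component $p=0$ by $\mu$.

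For constants $\xi_j$ with $|j|\le n$, set
\begin{equation}\label{y}
r=\mathcal R_\epsilon\sum_j\xi_jq_j,\qquad
y(\tau)=\sum_j\epsilon^{n-|j|}\xi_j|j\rangle-\epsilon^n\mathcal K(\phi r).
\end{equation}
Then $\mu\langle\phi|y\rangle=\epsilon^nr$ and $Ky=-\epsilon^n(\phi r-\overline{\phi r})$, where the bar is the average over a period. Hence, exactly,
\begin{equation}\label{exact}
\big(K+\mu|\phi\rangle\langle\phi|\big)y=\epsilon^n\,\overline{\phi r}
=\sum_{l\in\mathbb Z}\epsilon^{n+|l|}\Big(\sum_jm_{lj}\xi_j\Big)|l\rangle,\qquad
m_{lj}=\overline{q_l^*\,\mathcal R_\epsilon q_j}.
\end{equation}

Consider the matrix $m$ at $\epsilon=0$. There $q_0=1$ and $m_{00}=\mu$, so eliminating the index $0$ removes exactly the $p=0$ term from every other entry. By Eq.~(\ref{q}), the Fourier coefficients of $q_{-j}$ and $q_j$ are $c_{j,p}$ and $(-1)^pc_{j,p}$. In the basis $(|{-j}\rangle\pm|j\rangle)/\sqrt2$, what remains is therefore $M^+\oplus M^-$. It follows that the block with $|j|,|l|<n$ has determinant $\mu D_{n-1}^+D_{n-1}^-\neq0$. Its Schur complement on the sites $\pm n$ has eigenvalues $E_n^\pm$ and equals
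\begin{equation}
\Sigma=\Delta_n+\kappa_n\left(|n\rangle\langle-n|+\mathrm{h.c.}\right).
\end{equation}

For small $\epsilon$ and given $\xi_{\pm n}$, we can thus choose bounded inner coefficients $\xi_j$ that cancel all components $|l|<n$ in Eq.~(\ref{exact}). The components $l=\pm n$ are then $\epsilon^{2n}[\Sigma+O(\epsilon)]$ applied to $(\xi_{-n},\xi_n)$. The components $|l|>n$ have total norm $O(\epsilon^{2n+1})$.

Let $Z(\tau)$ be the periodic linear map $(\xi_{-n},\xi_n)\mapsto Qy$, and let $I_n$ be the inclusion of the two sites into the lattice. We have shown that, uniformly in $\tau$,
\begin{equation}\label{Z}
Z=I_n+O(\epsilon),\qquad (K+h)Z=\epsilon^{2n}Z\Sigma+O(\epsilon^{2n+1}).
\end{equation}

To restore the spin, conjugate by $\Lambda=e^{i\alpha X\sigma_y}$. This sends $S$ to $Se^{i\alpha\sigma_y}$, multiplies $|n\rangle\langle-n|$ by $e^{2in\alpha\sigma_y}$, and sends $Z$ to $Z_\alpha=\Lambda Z\Lambda^\dagger=I_n+O(\epsilon)$. With the Zeeman term included, the trial state $Z_\alpha e^{-iH_nt}\psi$ has a residual, in the time $\tau$, of norm at most
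\begin{equation}
C\epsilon^{2n+1}+\tfrac12|\beta|\,\big\|[\sigma_z,Z_\alpha]\big\|.
\end{equation}
The commutator is $O(\epsilon)$, and it vanishes when $\sin\alpha=0$. Duhamel's bound and $Z_\alpha=I_n+O(\epsilon)$ now give Eq.~(\ref{bound2}).

\subsection{Second-order tunneling in a strong Zeeman field}

To prove Theorem~\ref{T3}, write Eq.~(\ref{W}) as $i\partial_\tau W=\epsilon VW$, with $V=\sum_\theta V_\theta e^{i\theta\tau}$. The frequencies $\theta$ lie in finitely many translates of $\mathbb Z$, and $\sum_\theta\|V_\theta\|<\infty$. The hypotheses give $V_0=0$. Define
\begin{equation}
Z_1=-\sum_{\theta\ne0}\frac{V_\theta e^{i\theta\tau}}{\theta},\qquad
h^{(2)}=-\sum_{\theta\neq0}\frac{V_\theta^\dagger V_\theta}{\theta}.
\end{equation}
Then $i\partial_\tau Z_1=V$, and $h^{(2)}$ is the constant part of $VZ_1$. The other frequencies of $VZ_1$ are bounded away from zero, so $i\partial_\tau Z_2=VZ_1-h^{(2)}$ has a bounded solution. The operator $(1+\epsilon Z_1+\epsilon^2Z_2)e^{-i\epsilon^2h^{(2)}\tau}$ has residual $O(\epsilon^3)$, which proves Eq.~(\ref{bound3}).

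The operator $h^{(2)}$ connects two states only if two hops join them and their $H_0$ energies differ by a multiple of $\omega$. It therefore conserves the spin and decouples site $0$.

Consider two hops through an intermediate state whose $H_0$ energy exceeds the initial one by $z\omega$. If both hops go to the right, they contribute $-\chi(z)$ times the product of their spin factors. That product is $\cos^2\alpha$ without spin flips and $-\sin^2\alpha$ with two flips. The corresponding offsets are $z=\mu$ and $z=\mu-\sigma\beta$ across the impurity, and $z=0$ and $z=-\sigma\beta$ in the bulk. Since $\chi$ is odd, Eqs.~(\ref{across}) and (\ref{bulk}) follow.

A hop followed by its reverse contributes $-\sum_pJ_p^2/(p+z)$ times $\cos^2\alpha$ or $\sin^2\alpha$, whatever its direction. The diagonal elements at $\pm1$ therefore agree.

Finally, let $x=x_0$, so that $J_p\ne0$ for all $p\neq0$. For even $k>0$, $\chi(\beta)\to+\infty$ as $\beta\downarrow k$. As $\beta\to\infty$ along the half-integers, dominated convergence gives $\beta\chi(\beta)\to\sum_pJ_pJ_{-p}=J_0(2x_0)$. This limit is negative, because $2x_0$ lies between the first two zeros of $J_0$. Thus $\chi$ has a root in $(k,k+\frac12)$ for every large even $k$, which completes the proof.

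\section{Discussion and experimental considerations}

The results above delimit the three-site model of Ref.~\cite{Luo18}. The decimal values quoted in this paper come from summing the stated series with tabulated Bessel values. No proof depends on them.

For $\sin\alpha=0$, Theorem~\ref{T2} shows that the three-site model is asymptotically exact for an atom starting next to the impurity. The outer sites, however, are frozen only temporarily. For $x=x_0$ and $\mu=1.2$ one finds $\kappa_1\approx1.63$ and $\kappa_2\approx0.013$. At $\omega=20v$ the leading-order transfer times are about $19/v$ and $10^6/v$. The second lies far beyond the averaging time $200/v$ used in Ref.~\cite{Luo18}.

For $\cos\alpha=0$, $\beta=1$, $J_1(x)=0$ and $\mu\notin\mathbb Z$, the derivation of Eqs.~(\ref{bound3})--(\ref{bulk}) still applies, because $V_0=0$ and two flips restore the spin. At $x=3.8317$ the bulk coefficient is $\chi(1)\approx0.09$, while $\Gamma_{+1}\approx0.80$ for $\mu=1.2$. The three-site model thus omits a coupling of the sites $\pm1$ to $\pm3$ which is numerically small but of the same order in $\epsilon$.

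Theorem~\ref{T3} is the closest to experiment. It needs only harmonic shaking and a tuned static Zeeman field, and it acts on the time scale $\omega/v^2$. The processes with $n\ge2$ are much slower. They require stray energy differences between $\pm n$ to be small compared with $|\kappa_n|\omega\epsilon^{2n}$.

Theorem~\ref{T1} is an existence result. Its proof gives no useful estimate of $T$, $\gamma$, $C$ or the number of harmonics, and a real waveform must also avoid exciting higher bands. Stepwise resonant transport is faster when the intermediate sites may be occupied. We have not treated the ratios $|\varepsilon_0/\Omega|=\frac12,1,2$, at which some channels share a frequency.

\section{Conclusion}

We have extended impurity-mediated tunneling of an SO-coupled atom beyond second order, beyond the two special SOC angles, and beyond spin-preserving transfer. When the two kinds of hopping coexist, a generic static impurity and Zeeman field separate the hopping into nine channels of different frequency. A single shaking waveform can then couple any two sites other than the impurity with any spin rotation, and freeze the remaining lattice to any order. Under harmonic shaking, the known spin-independent process is the case $n=1$ of complete mirror tunneling at order $2n$, with rates given by Eq.~(\ref{kappa}). Finding short, experimentally convenient waveforms for Theorem~\ref{T1} remains open.

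\appendix

\section{}

This appendix proves Lemma~\ref{L1}. We use three properties of $\mathcal E$.

(a) $\mathcal E(\lambda w)=\delta_\lambda\mathcal E(w)$ for $\lambda>0$, by homogeneity.

(b) If uniformly bounded controls converge weakly in $L^2$, their images under $\mathcal E$ converge. Indeed, $\mathcal E$ is a polynomial in finitely many iterated integrals $I_k(s)=\int_0^s u_kI_{k-1}$, where $I_0=1$ and each $u_k$ is a real component of the control. If $I_{k-1}$ converges uniformly and $u_k$ weakly, then $I_k$ converges pointwise. The $I_k$ have a common Lipschitz constant, so the convergence is uniform, and the claim follows by induction.

(c) Every element of $\exp\mathfrak g$ is a finite product $e^{\xi_k}\cdots e^{\xi_1}$ with $\xi_i\in\mathfrak g_1$. This is the Chow--Rashevskii theorem for the free nilpotent group \cite{Agrachev,Friz}. The product is generated by the step control that equals $k\xi_i$ on the $i$th of $k$ equal subintervals.

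\emph{Step 1: nine independent controls.} By (c), the images of the polynomial maps $(\xi_1,\dots,\xi_k)\mapsto\log(e^{\xi_k}\cdots e^{\xi_1})$, $k\geq1$, cover $\mathfrak g$. By Sard's theorem the critical values of each map have measure zero, so one of the maps has a surjective differential at some point. Left multiplication is a diffeomorphism of the group. Using (c) again, we append fixed factors that move the image of this point to $Y$.

The implicit function theorem now gives a closed ball $\mathcal B\subset\mathfrak g$, with center $Y$ and radius $\varrho>0$, and step controls $w^z$ such that
\begin{equation}
\mathcal E(w^z)=z\qquad(z\in\mathcal B).
\end{equation}
Their breakpoints are fixed and their values depend continuously on $z$.

\emph{Step 2: a phase with prescribed mean.} For real $b_1,b_2$, consider
\begin{equation}
u(b_1,b_2)=\frac1{2\pi}\int_0^{2\pi}\exp\{i[(x_0+b_1)\sin\theta+b_2\cos2\theta]\}\,d\theta .
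\end{equation}
At the origin $u=0$, $\partial_{b_1}u=-J_1(x_0)\neq0$ and $\partial_{b_2}u=iJ_2(x_0)\neq0$. The map is therefore locally invertible. Hence there are $u_0>0$ and a smooth real function $\Psi(\theta;u)$, defined for $|u|\le u_0$ and $2\pi$-periodic in $\theta$, such that $e^{i\Psi}$ has mean $u$.

Fix $\lambda>0$ so that $\lambda\sum_a|w_a^z(s)|\le u_0$ for all $s$ and $z$. For a bounded scalar function $u(s)$, write
\begin{equation}
\Theta_T(u)=\delta_\lambda^{-1}\,\mathcal E\big[(u(s)e^{i\nu_aTs})_a\big].
\end{equation}

\emph{Step 3: reduction to one smooth phase.} We make three approximations in turn.

(1) Put $u^z=\lambda\sum_aw_a^ze^{-i\nu_aTs}$. The $\nu_a$ are distinct, so the Riemann--Lebesgue lemma gives $u^ze^{i\nu_aTs}\to\lambda w_a^z$ weakly as $T\to\infty$. By (a) and (b), $\Theta_T(u^z)\to z$.

(2) For fixed $T$, put $\varphi_L^z(s)=\Psi(2\pi Ls;u^z(s))$. The function $u^z$ is piecewise smooth, so averaging over the fast periods gives $e^{i\varphi^z_L}\to u^z$ weakly as $L\to\infty$. Hence $\Theta_T(e^{i\varphi_L^z})\to\Theta_T(u^z)$.

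(3) For fixed $L$, let $F^z_M$ be the $M$th Fej\'er mean of $\varphi_L^z$, and put
\[
\varphi^z_{L,M}(s)=F_M^z(s)-F_M^z(0)\cos^{2M}(\pi s).
\]
This is a real trigonometric polynomial of period $1$ that vanishes at $s=0$. Fej\'er means converge in $L^1$ and do not increase the sup norm, so $\varphi^z_{L,M}\to\varphi_L^z$ in $L^1$ as $M\to\infty$. Hence $\Theta_T(e^{i\varphi^z_{L,M}})\to\Theta_T(e^{i\varphi_L^z})$.

In each case the controls depend continuously on $z$ in the sup norm, uniformly in the parameter being sent to infinity. Each limit therefore persists when $z$ is replaced by a convergent sequence. Since $\mathcal B$ is compact, all three limits are uniform in $z$.

Take any sufficiently large $T$, then $L$, then $M$, so that each error is below $\varrho/3$. The continuous map $\Xi(z)=\Theta_T(e^{i\varphi^z_{L,M}})$ then satisfies $|\Xi(z)-z|<\varrho$ on $\mathcal B$.

\emph{Step 4: removal of the error.} The map $z\mapsto Y+z-\Xi(z)$ sends $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point $z_*$, and $\Xi(z_*)=Y$ exactly. The phase $\varphi=\varphi^{z_*}_{L,M}$ proves the lemma.

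\section{}

This appendix proves Theorem~\ref{T2}(i). Since $g'=ie^{ix\sin\tau}$, the function $g$ is entire and periodic. The vectors $\mathbf c_p=(c_{1,p},\dots,c_{n,p})^{\mathsf T}$ therefore decay faster than any exponential in $|p|$. So the $n\times n$ matrices $M^\pm$ are meromorphic in $\mu$, and so are their minors.

\emph{Step 1: the determinants.} For each sign, the vectors $\mathbf c_p$ with $p\in\mathbb Z_\pm$ span $\mathbb C^n$. Otherwise there would be a nonconstant polynomial $P$ for which $P(g(\tau))\pm P(g(\tau+\pi))$ is constant for real $\tau$, and hence for complex $\tau$. But
\begin{equation}
\frac{d}{dy}g(-iy)=e^{x\sinh y},\qquad \frac{d}{dy}g(\pi-iy)=e^{-x\sinh y}.
\end{equation}
At $\tau=-iy$ with $y\to+\infty$, the first term would diverge while the second stays bounded, a contradiction.

For real $\mu$ with $0<|\mu|<1$, all the weights $p/(p+\mu)$ are positive. Thus $M^\pm/\mu$ is positive definite and $D_n^\pm\ne0$.

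For $\mu=iy$ with $y\ge1$,
\[
\mathrm{Im}\,\frac{\mu p}{p+\mu}=\frac{yp^2}{p^2+y^2}\ge\frac1{2y}.
\]
Hence $\mathrm{Im}\,\xi^\dagger M^\pm\xi\ge c|\xi|^2/y$. This bounds the singular values of every leading block from below, so
\begin{equation}\label{lower}
|D^\pm_{n-1}(iy)|\ge c\,y^{-(n-1)}.
\end{equation}

\emph{Step 2: behavior near large integers.} For an integer $p$, let $\mathcal D_p$ be the disk $|\mu+p|\le\frac12$. On this disk let $\tilde M^\pm$ be $M^\pm$ with the term of index $p$ removed, if it is present. Every retained denominator satisfies $|k+\mu|\ge\frac12$, as does every denominator of $M^\pm$ on the imaginary axis. For any $L$,
\begin{equation}
\frac{\mu k}{k+\mu}=\sum_{m=0}^{L-1}k\Big(-\frac k\mu\Big)^m+\frac{\mu k}{k+\mu}\Big(-\frac k\mu\Big)^L .
\end{equation}
Together with the decay of $\mathbf c_k$, this shows that $M^\pm$ on the imaginary axis and $\tilde M^\pm$ on the disks have the same asymptotic series in $1/\mu$. The same is then true of their minors. By Eq.~(\ref{lower}), the series of the leading minor of size $n-1$ has a nonzero term of order at most $n-1$.

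For either sign, write
\begin{equation}
\tilde M^\pm=\begin{pmatrix}A&\mathbf b\\ \mathbf b^{\mathsf T}&e\end{pmatrix},\qquad
\mathbf c_p=\begin{pmatrix}\mathbf c'\\c_{n,p}\end{pmatrix}.
\end{equation}
For large $|p|$ the blocks are analytic and uniformly bounded on $\mathcal D_p$, and $\|A^{-1}\|\le C|p|^{n-1}$ there. When $n=1$, the blocks $A$, $\mathbf b$ and $\mathbf c'$ are absent.

\emph{Step 3: a consequence of $\kappa_n\equiv0$.} Let $|p|$ be large. For the parity opposite to that of $p$, Step 2 shows that $E_n$ is analytic on $\mathcal D_p$. For the parity of $p$, the determinant formula for a rank-one update gives
\begin{equation}
E_n=e-\mathbf b^{\mathsf T}A^{-1}\mathbf b+
\frac{\left(c_{n,p}-\mathbf b^{\mathsf T}A^{-1}\mathbf c'\right)^2}
{\dfrac{p+\mu}{2\mu p}+\mathbf c'^{\mathsf T}A^{-1}\mathbf c'} .
\end{equation}
On the boundary of $\mathcal D_p$, the first term of the denominator has modulus at least $c/p^2$, while the second decays faster than any power of $|p|$. By Rouch\'e's theorem the denominator has a zero in the disk.

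Suppose that $E_n^+\equiv E_n^-$. Then this zero cannot produce a pole, so the numerator vanishes there too. Hence
\begin{equation}\label{dom}
|c_{n,p}|\le C|p|^{n-1}\sum_{j=1}^{n-1}|c_{j,p}|\qquad\text{for all large }|p|.
\end{equation}

\emph{Step 4: growth in complex time.} For $y\ge1$ and an entire periodic function $u$, let
\[
\|u\|_y^2=\frac1{2\pi}\int_{-\pi}^{\pi}|u(\tau-iy)|^2d\tau=\sum_p|u_p|^2e^{2py}.
\]
We have $|g'(\tau-iy)|=e^{x\cos\tau\sinh y}$. Integrating and differentiating $g'$ shows that $g$ and each of its derivatives are bounded on this line by $Ce^{Cy}e^{x\sinh y}$. Equation (\ref{dom}) and Parseval's identity then imply
\begin{equation}\label{upper}
\|g^n\|_y\le Ce^{Cy}+C\sum_{j=1}^{n-1}\big\|\partial_\tau^{n-1}(g^j)\big\|_y
\le Ce^{Cy}e^{(n-1)x\sinh y}.
\end{equation}

For a lower bound, $g''=ix\cos\tau\,g'$ and the Cauchy--Schwarz inequality give
\[
\|g'\|_y^2\le\|g\|_y\|g''\|_y\le x\cosh y\,\|g\|_y\|g'\|_y .
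\]
Restricting the integral to $|\tau|\le e^{-y/2}$ gives $\|g'\|_y\ge ce^{-y/4}e^{x\sinh y}$. By Jensen's inequality,
\begin{equation}
\|g^n\|_y\ge\|g\|_y^n\ge c\,e^{-5ny/4}e^{nx\sinh y}.
\end{equation}
This contradicts Eq.~(\ref{upper}) as $y\to\infty$. Therefore $\kappa_n\not\equiv0$, and the proof is complete.

\end{document}
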